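# Partitions of Convex Bodies by Hyperplanes: Sharp Quantitative Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünbaum asked in 1960 whether $d$ hyperplanes can cut any mass in $\mathbb R^d$ into $2^d$ equal parts. For general masses even rough versions of this statement fail: cutting each of $j$ masses into parts of size at most $2^{-L}$ may take $j(2^L-1)/d$ hyperplanes. We solve the quantitative problem for convex bodies and log-concave masses up to absolute constants. For all $j$ and all $L\le d$, the number of hyperplanes needed has order
$$L+L^2\sqrt{j/d}+L^{5/2}j/d .$$
In particular, parts of Grünbaum's size $2^{-d}$ require order $d^{3/2}$ hyperplanes. We also locate the threshold for almost equal parts. For $j\le 2^k$, the dimension in which $k$ hyperplanes can cut any $j$ convex bodies into $2^k$ parts, equal up to a fixed factor $1\pm\varepsilon$, has order $jk^2$. This replaces the count $j(2^k-1)/k$ of Avis and Ramos. The lower bounds combine the moment curve with an entropy argument. The upper bounds use random hyperplanes adapted to all the masses at once.

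## 1 Introduction

### 1.1 The Partition Problem for Convex Bodies

**Definition 1.1.** A *mass* is a probability measure on $\mathbb R^d$ with a density. A convex body is identified with its normalized volume. A collection of $k$ hyperplanes determines $2^k$ open *orthants*, some of which may be empty. Given masses $\mu_1,\dots,\mu_j$, the collection is

- an *$L$-partition* if $\mu_a(O)\le 2^{-L}$ for every $a$ and every orthant $O$;
- an *$\varepsilon$-equipartition* if $|2^k\mu_a(O)-1|\le\varepsilon$ for every $a$ and every orthant $O$.

The classical equipartitions are the case $L=k$ of the first notion and the case $\varepsilon=0$ of the second.

**Definition 1.2.** $N(d,j,L)$ is the least $k$ such that any $j$ convex bodies in $\mathbb R^d$ have an $L$-partition by $k$ hyperplanes.

**Problem 1.3.** Determine the order of magnitude of $N(d,j,L)$. Determine the dimensions in which any $j$ convex bodies have an $\varepsilon$-equipartition by $k$ hyperplanes.

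The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$.

**Theorem 1.4.** *For all integers $j\ge1$ and $1\le L\le d$,*
$$N(d,j,L)\ \asymp\ L+L^2\sqrt{\frac jd}+L^{5/2}\,\frac jd .$$
*The upper bound holds for all log-concave masses. The lower bound is attained by centrally symmetric convex bodies.*

For one body this gives the quantitative answer to Grünbaum's question.

**Corollary 1.5.**

1. *The number of hyperplanes needed to cut every convex body in $\mathbb R^d$ into parts of relative volume at most $2^{-d}$ has order $d^{3/2}$.*
2. *Every convex body in $\mathbb R^d$ can be cut by $d$ hyperplanes into parts of relative volume at most $\exp(-cd^{3/4})$. For some body, any $d$ hyperplanes leave a part of relative volume at least $\exp(-Cd^{3/4})$.*

By Theorem 1.4, $O(L)$ hyperplanes suffice exactly when $d\gtrsim jL^2$. Our second theorem shows that almost perfect equipartitions appear at the same scale.

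**Theorem 1.6.**

1. *Let $0<\varepsilon<1$. If $d\ge C\varepsilon^{-2}jk(k+\log j)$, then any $j$ log-concave masses in $\mathbb R^d$ have an $\varepsilon$-equipartition by $k$ hyperplanes.*
2. *If $2\le k\le d\le cjk^2$, then there are $j$ centrally symmetric convex bodies in $\mathbb R^d$ such that, for any $k$ hyperplanes, some orthant contains more than the fraction $2^{-\lceil k/2\rceil}$ of one of them.*

For fixed $\varepsilon$ and $j\le2^k$, the threshold dimension therefore has order $jk^2$. Above it all parts can be made almost equal. Below it some part may be forced to exceed its fair share by a factor exponential in $k$. The hyperplanes in part 1 are drawn from a distribution that depends only on the centroids and covariance matrices of the masses.

These theorems do not determine the least dimension for exact equipartitions. That dimension is exponential in $k$ even for convex bodies (Remark 3.2). We also leave open the best dependence on $\varepsilon$, and whether the term $\log j$ is needed.

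### 1.2 History of the Question

The question goes back to Grünbaum's paper on partitions of masses and convex bodies [Gr]. Hadwiger [Ha] gave a positive answer for $d\le3$, and Avis [Av] gave a negative one for $d\ge5$. Soberón [So] recently found a counterexample for $d=4$.

Ramos [Ra] studied the least dimension $\Delta(j,k)$ in which any $j$ masses have an equipartition by $k$ hyperplanes. His lower bound and the upper bound of Mani-Levitska, Vrećica and Živaljević [MVZ] read
$$\frac{(2^k-1)j}{k}\ \le\ \Delta(j,k)\ \le\ j+(2^{k-1}-1)\,2^{\lfloor\log_2j\rfloor}.$$
Blagojević, Frick, Haase and Ziegler [BFHZ] review the topological work on this function. Ramos conjectured that the lower bound, rounded up, is exact. Soberón's example disproves this, and Frick [Fr] disproved it for two hyperplanes, even for ellipsoids.

The lower bound uses masses on disjoint arcs of the moment curve, and it persists for $\varepsilon$-equipartitions with any $\varepsilon<1$. The same example, together with repeated ham sandwich cuts, shows that $L$-partitions of general masses need order $L+2^Lj/d$ hyperplanes. When $j$ is large, Theorem 1.4 says that convexity replaces $2^L$ by $L^{5/2}$.

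The closest positive result known to us is the pointwise central limit theorem of Eldan and Klartag [EK]. It implies that one log-concave mass has an approximate equipartition by $d^c$ hyperplanes, for a small $c>0$. Random hyperplane tessellations have been studied with respect to the diameters of their cells, notably by Plan and Vershynin [PV]. We know of no earlier lower bounds of the kind in Theorem 1.4.

### 1.3 Log-concave Masses

A mass is *log-concave* if its density is log-concave. Convex bodies are examples. The class is closed under marginals and under conditioning on convex sets. A random vector is *isotropic* if it has mean zero and covariance $I$. An isotropic log-concave density on $\mathbb R$ is at most $Ce^{-c|z|}$ everywhere and at least $c$ on $[-c,c]$. See [BGVV] for these facts.

We use three deeper theorems about an isotropic log-concave vector $X$ in $\mathbb R^m$.

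- **(P)** Paouris [Pa]: $(\mathbb E|X|^p)^{1/p}\lesssim\sqrt m+p$ for $p\ge2$.
- **(S)** The slicing theorem of Klartag and Lehec [KL]: the density of $X$ is at most $C^m$.
- **(V)** Letwin [Le, Theorem 1.2]: $\operatorname{Var}\langle BX,X\rangle\le8\|B\|_{HS}^2$ for every symmetric matrix $B$.

Statement (V) is used only in Section 4. With another constant, it also follows from the Kannan–Lovász–Simonovits inequality proved in [BKL].

## 2 Proof Technique

### 2.1 The Scheme of the Proofs

1. We find a Gaussian distribution on hyperplanes that each of the $j$ masses sees as spread over about $d/j$ dimensions.
2. Independent hyperplanes from this distribution separate two random points of a mass with high probability. This gives an $L$-partition of most of the masses. The ham sandwich theorem handles the others.
3. For the lower bound we construct a body containing a large random homothet of itself that any fixed hyperplane is unlikely to cut substantially.
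4. We place products of such bodies along the osculating flags of the moment curve. A hyperplane can cut one of them efficiently only if it has almost high-order contact with the curve, and the total order of contact is at most $d$.
5. For almost equal parts we choose the hyperplanes one at a time, and follow the centroid and covariance of a fixed orthant.

### 2.2 Balanced Random Hyperplanes

**Definition 2.1.** A positive semidefinite matrix $\Sigma$ is *$n$-spread* if $\operatorname{tr}\Sigma=1$ and $\Sigma\le I/n$.

The next lemma is a version of the spectral balancing theorem of Eldan, Nazarov and Peres [ENP]. We give a short proof by the familiar device of maximizing a determinant.

**Lemma 2.2.** *Let $C_1,\dots,C_j$ be positive definite $d\times d$ matrices, and let $W\subset\mathbb R^d$ be a subspace of dimension $D\ge1$. There is a nondegenerate centered Gaussian vector $v$ in $W$ such that the covariance of each $C_a^{1/2}v$ is a positive multiple of a $(D/j)$-spread matrix.*

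**Proof:** Let $B_a$ be the restriction of the quadratic form $C_a$ to $W$. On $(0,\infty)^j$ consider
$$\frac Dj\sum_a\log t_a-\log\det\sum_at_aB_a .$$
This function is invariant under scaling. It tends to $-\infty$ as $\min t_a/\max t_a\to0$, so it has a maximum.

At a maximum, put $T=(\sum_a t_aB_a)^{-1}$. Differentiation gives $t_a\operatorname{tr}(TB_a)=D/j$. Also $t_aT^{1/2}B_aT^{1/2}\le I$. Let $v$ have covariance $T$. The covariance of $C_a^{1/2}v$ has the same nonzero eigenvalues as $T^{1/2}B_aT^{1/2}$, which proves the claim. $\square$

Suppose that $\mu_a$ has centroid $z_a$ and covariance $C_a$, and that $W$ is orthogonal to all the differences $z_a-z_1$. We call
$$H=\{x:\langle v,x-z_1\rangle=0\}\tag{1}$$
a *balanced random hyperplane*. In the isotropic coordinates $C_a^{-1/2}(x-z_a)$ of $\mu_a$, it is the hyperplane $u^\perp$. Here $u$ is a positive multiple of $C_a^{1/2}v$ with $(D/j)$-spread covariance.

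**Lemma 2.3.** *Let $X$ be isotropic and log-concave, and let $n\ge2$ be an integer.*

1. *If $\Sigma$ is $n$-spread and $L\ge1$, then $\mathbb P\big(|\Sigma^{1/2}X|>C(1+L/\sqrt n)\big)\le16^{-L}$.*
2. *If $0\le S\le I/n$ and $\operatorname{tr}S\ge1/2$, then $\mathbb P\big(|S^{1/2}X|\le c\big)\le16^{-n}$.*

**Proof:** A symmetric matrix with eigenvalues in $[0,1]$ and integer trace $m$ is a convex combination of orthogonal projections $P$ of rank $m$. Each $PX$ is isotropic and log-concave in the range of $P$.

Apply this to $n\Sigma$. Convexity and (P) give $(\mathbb E|\Sigma^{1/2}X|^p)^{1/p}\lesssim1+p/\sqrt n$. Part 1 follows from Markov's inequality with $p=4L$.

The matrix $nS$ dominates such a convex combination with $m=\lfloor n/2\rfloor\ge n/3$. By Jensen's inequality and (S),
$$\mathbb P(|S^{1/2}X|\le\delta)\le e^n\,\mathbb Ee^{-n|S^{1/2}X|^2/\delta^2}\le e^n\max_P\mathbb Ee^{-|PX|^2/\delta^2}\le e^n(C\delta)^m .$$
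A small absolute constant $\delta$ gives part 2. $\square$

### 2.3 Bodies with Spikes

**Lemma 2.4.** *For every $n\ge1$ there are a convex body $Q_n=-Q_n\subset\mathbb R^n$ and a random point $p\in Q_n$ such that, for every unit vector $u$:*

1. *$\mathbb E\langle u,X\rangle^2\le1$, where $X$ is uniform in $Q_n$;*
2. *$\langle u,p\rangle$ has a density bounded by $C/\sqrt n$.*

**Proof:** We start with a frame of Kashin type. Let $w_1,\dots,w_M$ be independent standard Gaussian vectors divided by $\sqrt n$, where $M=C_0n$ and $C_0$ is a large constant. Slabs have VC dimension $O(n)$, and a standard Gaussian variable lies in $(-1/8,1/8)$ with probability less than $1/10$. By the Vapnik–Chervonenkis theorem and the standard norm bound for Gaussian matrices [Ve], we can fix these vectors so that every unit vector $u$ satisfies
$$\sum_b\langle u,w_b\rangle^2\lesssim1,\qquad\#\Big\{b:|\langle u,w_b\rangle|<\frac1{8\sqrt n}\Big\}\le\frac M4 .\tag{2}$$

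Let $f$ be the density of $\sum_b\zeta_bw_b$, where the $\zeta_b$ are independent with density $e^{-|t|}/2$. Then $f$ is even and log-concave, so $f\le f(0)$. Shifting $\zeta_b$ shows that $f(tw_b)\ge e^{-|t|}f(0)$.

By a theorem of Ball [Ba], for any even log-concave density $f$ the set
$$Q=\Big\{x:\int_0^\infty f(rx)\,nr^{n-1}dr\ge f(0)\Big\}$$
is a symmetric convex body. Since $\int_0^\infty e^{-\lambda r}nr^{n-1}dr=n!/\lambda^n$, our body contains all the points $\pm(n/e)w_b$.

On each ray from the origin, $f$ and $f(0)\mathbf 1_Q$ have the same integral against $r^{n-1}dr$. Hence $f(0)\mathbf 1_Q$ is the uniform probability density on $Q$. It is at least $f$ on the inner part of the ray and at most $f$ on the outer part. Therefore
$$\mathbb E\langle u,X\rangle^2\le\int\langle u,x\rangle^2f(x)\,dx=2\sum_b\langle u,w_b\rangle^2\lesssim1 .$$

Now choose independent uniform indices $b_1,b_2,\dots$ and independent uniform numbers $t_1,t_2,\dots\in[-1,1]$. Put
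$$p=\frac ne\sum_{i\ge1}2^{-i}t_iw_{b_i}\in Q .$$
Let $i_*$ be the first $i$ with $|\langle u,w_{b_i}\rangle|\ge1/(8\sqrt n)$. By (2), $\mathbb P(i_*\ge i)\le4^{1-i}$, so $\mathbb E2^{i_*}\le4$. Given all the variables except $t_{i_*}$, the number $\langle u,p\rangle$ is uniform in an interval of length at least $c2^{-i_*}\sqrt n$. Its density is thus at most $C/\sqrt n$.

Rescaling $Q$ and $p$ by an absolute constant completes the proof. $\square$

### 2.4 Thickened Moment Curve

Let $\Gamma(t)=(t,t^2,\dots,t^d)$. If $\varphi$ is a nonzero affine function on $\mathbb R^d$, then $\varphi\circ\Gamma$ is a nonzero polynomial of degree at most $d$. We normalize $\varphi$ so that the coefficient vector of this polynomial has length one.

Choose $r$ with $2^r-1\le d<2^{r+1}-1$. Divide $\{0,\dots,d\}$ into the blocks
$$I_0=\{0\},\qquad I_l=\{2^{l-1},\dots,2^l-1\}\quad(1\le l<r),\qquad I_r=\{2^{r-1},\dots,d\}.$$
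For $l\ge1$, the size $n_l=|I_l|$ lies between $2^{l-1}$ and $3\cdot2^{l-1}$. For $a=1,\dots,j$, let $\varphi_{a,l}$ be the vector of derivatives $(\varphi\circ\Gamma)^{(i)}(a)$ with $i\in I_l$.

**Lemma 2.5.** *There is $\tau=\tau(d,j)>0$ with the following property. For every normalized $\varphi$ and every $a$, some $l$ satisfies $|\varphi_{a,l}|\ge\tau$. If $\ell(a,\varphi)$ is the least such $l$ and $o(a,\varphi)=\min I_{\ell(a,\varphi)}$, then*
$$\sum_{a=1}^jo(a,\varphi)\le d .$$

**Proof:** The first assertion holds for all small $\tau$ by compactness. Suppose the second fails along a sequence $\tau\to0$. Pass to a subsequence on which the numbers $o(a,\varphi)$ are constant and $\varphi$ converges. The limit gives a nonzero polynomial of degree at most $d$ with more than $d$ zeros, counted with multiplicity. This is impossible. $\square$

The vectors $\Gamma'(a),\dots,\Gamma^{(d)}(a)$ form a basis of $\mathbb R^d$. For $0<\delta<1$, let $K_a$ be the image of $Q_{n_1}\times\dots\times Q_{n_r}$ under the affine isomorphism
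$$x\longmapsto\Gamma(a)+\sum_{l=1}^r\delta^l\sum_{i\in I_l}x_i\,\Gamma^{(i)}(a).$$
This is a centrally symmetric convex body. In the block coordinates $x=(x^{(1)},\dots,x^{(r)})$,
$$\varphi=\varphi_{a,0}+\sum_{l=1}^r\delta^l\langle\varphi_{a,l},x^{(l)}\rangle .\tag{3}$$

## 3 Results and Proofs for $L$-partitions

### 3.1 The upper bound

**Proposition 3.1.** *Let $n\ge\max(L,2)$ be an integer with $(n+1)j\le d+1$. Then any $j$ log-concave masses in $\mathbb R^d$ have an $L$-partition by at most $C(L+L^2/\sqrt n)$ hyperplanes.*

**Proof:** The orthogonal complement $W$ of the differences of the centroids has dimension at least $d-j+1\ge nj$. Take $k_0$ independent balanced random hyperplanes (1).

Fix one mass and use its isotropic coordinates. The normals then have an $n$-spread covariance $\Sigma$. Let $X,X'$ be independent samples from the mass. One hyperplane separates them with probability $\vartheta/\pi$, where $\vartheta$ is the angle between $\Sigma^{1/2}X$ and $\Sigma^{1/2}X'$.

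If $e$ is the unit vector in the direction of $\Sigma^{1/2}X$, then
$$\sin\vartheta=\frac{|S^{1/2}X'|}{|\Sigma^{1/2}X'|},\qquad S=\Sigma^{1/2}(I-ee^T)\Sigma^{1/2}.$$
Here $S\le I/n$ and $\operatorname{tr}S\ge1-1/n\ge1/2$. Apply Lemma 2.3 conditionally on $X$. It gives $\vartheta\ge c/(1+L/\sqrt n)$, except with probability $2\cdot16^{-L}$. Hence, for a suitable $k_0\lesssim L(1+L/\sqrt n)$,
$$\mathbb E\sum_O\mu_a(O)^2=\mathbb E(1-\vartheta/\pi)^{k_0}\le3\cdot16^{-L}.$$

Call a mass *exceptional* if it gives some orthant measure greater than $2^{-L}$. By Markov's inequality, each mass is exceptional with probability at most $3\cdot4^{-L}$. Fix hyperplanes for which the number $j'$ of exceptional masses is at most $3j4^{-L}$.

Then $2^{L-1}j'\le j\le d$. So $L$ successive ham sandwich cuts, the $i$-th of which bisects $2^{i-1}j'$ pieces, equipartition all the exceptional masses. Add these $L$ hyperplanes. $\square$

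**Proof of the upper bound in Theorem 1.4:** If $d=1$, then $L=1$ and $j$ medians suffice. Let $d\ge2$, and put
$$n_0=\max(L,2),\qquad g=\Big\lfloor\frac{d+1}{n_0+1}\Big\rfloor .$$
Then $g\ge1$ and $g\gtrsim d/L$.

If $j\le g$, apply Proposition 3.1 with $n=\lfloor(d+1)/j\rfloor-1\ge n_0$. Since $n\gtrsim d/j$, it uses $O(L+L^2\sqrt{j/d})$ hyperplanes.

If $j>g$, divide the masses into $\lceil j/g\rceil\lesssim jL/d$ groups of size at most $g$. Proposition 3.1 with $n=n_0$ uses $O(L^{3/2})$ hyperplanes for each group. The total is $O(L^{5/2}j/d)$. $\square$

### 3.2 The lower bound

**Proof of the lower bound in Theorem 1.4:** We use the bodies $K_1,\dots,K_j$ of Section 2.4, with $\delta$ small in terms of $d,j,L$. Suppose that the zero sets of normalized affine functions $\varphi^1,\dots,\varphi^k$ form an $L$-partition. Counting orthants gives $k\ge L$.

*A random homothet.* Put $m=\max(L,d/j)$ and
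$$L_l=\frac L{60}\min\Big(\frac{n_l}m,\frac m{n_l}\Big)^{1/4},\qquad\lambda_l=e^{-L_l/n_l}\qquad(1\le l\le r).$$
Since $n_{l+1}\ge2n_l$, summing two geometric series gives $\sum_lL_l\le L/4$.

Let $p_l\in Q_{n_l}$ be the random point from Lemma 2.4, and let $X_l$ be uniform in $Q_{n_l}$, all independent. Fix $a$, and let $Y\in K_a$ have block coordinates
$$(1-\lambda_l)p_l+\lambda_lX_l .$$
Given $p=(p_1,\dots,p_r)$, the point $Y$ is uniform in a subset of $K_a$ of relative volume $\prod_l\lambda_l^{n_l}\ge e^{-L/4}$. Each orthant therefore has conditional probability at most $2^{-L}e^{L/4}\le e^{-L/3}$. By subadditivity of Shannon entropy,
$$\frac L3\le\sum_{i=1}^kH\big(\operatorname{sign}\varphi^i(Y)\mid p\big).\tag{4}$$

*The entropy of one cut.* Fix a normalized $\varphi$, and write $\ell=\ell(a,\varphi)$. If $\ell=0$ and $\delta$ is small, then (3) shows that $\varphi$ has constant sign on $K_a$. The entropy is then zero.

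Suppose $\ell\ge1$, and put $y_l=\delta^l|\varphi_{a,l}|$. By (3), $\varphi(Y)=U+Z$, where $U$ depends only on $p$, and $Z$ is centered and independent of $p$. By Lemma 2.4, the standard deviation $\sigma$ of $Z$ and the supremum $D$ of the density of $U$ satisfy
$$\sigma\le\sum_l\lambda_ly_l,\qquad D\lesssim\Big(\max_l\,(1-\lambda_l)y_l\sqrt{n_l}\Big)^{-1}.$$

Let $h$ be the binary entropy function. Chebyshev's inequality and the bound $h(x)=h(1-x)\lesssim x^{3/4}$ give $\int_{\mathbb R}h(\mathbb P(Z>z))\,dz\lesssim\sigma$. Consequently
$$H\big(\operatorname{sign}\varphi(Y)\mid p\big)\lesssim\sigma D\lesssim\sum_{l=1}^{\ell}e_l+C'\delta,\qquad e_l=\frac1{\sqrt{n_l}\,(e^{L_l/n_l}-1)} .\tag{5}$$
Here $C'$ depends only on $d,j,L$. The term $C'\delta$ accounts for the indices $l>\ell$, because $y_\ell\ge\tau\delta^\ell$.

Define an increasing concave function by
$$\omega(x)=\begin{cases}x^{1/4}+x&\text{if }d/j\ge L,\\ x&\text{if }d/j<L.\end{cases}$$
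We claim that $e_l\lesssim(\sqrt m/L)\,\omega(n_l/m)$. Write $x=n_l/m$. The inequality $e^y-1\ge y$ gives
$$e_l\le\frac{\sqrt{n_l}}{L_l}\lesssim\frac{\sqrt m}L\max(x^{1/4},x^{3/4}).$$
This proves the claim unless $d/j<L$ and $x<1$. In that case $m=L$, and $e^y-1\ge y^2/2$ gives $e_l\le2n_l^{3/2}/L_l^2\lesssim x/\sqrt L$, as required.

For $l\le\ell$ we have $n_l\le3\cdot2^{l-\ell}o(a,\varphi)$. The sum in (5) is therefore bounded by a geometric series, and
$$H\big(\operatorname{sign}\varphi(Y)\mid p\big)\lesssim\frac{\sqrt m}L\,\omega\Big(\frac{o(a,\varphi)}m\Big)+C'\delta .$$

*Averaging over the bodies.* Insert this bound in (4) and average over $a$. Lemma 2.5 and Jensen's inequality give, for small enough $\delta$,
$$L\lesssim k\,\frac{\sqrt m}L\,\omega\Big(\frac d{jm}\Big).$$
If $d/j\ge L$, this says $k\gtrsim L^2\sqrt{j/d}$. If $d/j<L$, it says $k\gtrsim L^{5/2}j/d$. In each case the bound obtained is the larger of these two expressions. Together with $k\ge L$, this proves the theorem. $\square$

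### 3.3 Consequences

**Proof of Corollary 1.5:** For $L\le d$, Theorem 1.4 gives $N(d,1,L)\asymp L+L^2/\sqrt d$. Part 1 is the case $L=d$.

For part 2, take $L$ to be a small, respectively large, multiple of $d^{3/4}$. Bounded values of $d$ are covered by two trivial facts: one hyperplane can bisect the body, and $d$ hyperplanes leave a part of relative volume at least $2^{-d}$. $\square$

**Proof of Theorem 1.6, part 2:** Put $L=\lceil k/2\rceil$. An $L$-partition of the bodies of Section 3.2 needs at least a constant times $k^2\sqrt{j/d}$ hyperplanes. This exceeds $k$ when $d\le cjk^2$ and $c$ is small. $\square$

**Remark 3.2.** The error $\varepsilon$ in Theorem 1.6 cannot be removed. Exact equipartitions of convex bodies still require $kd\ge j(2^k-1)$.

To see this, we may assume $k\le d$, since otherwise some orthant is empty. Consider the bodies with radial functions $(1+h_a)^{1/d}$, where the $h_a$ are small polynomials of degree at most $k$ on the unit sphere. These bodies are convex. Their equipartitions lie near those of the ball, which are given by orthonormal frames $u_1,\dots,u_k$ at the origin.

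Near such a frame, the orthant measures are $C^1$ functions of $h=(h_a)$ and the hyperplanes. At $h=0$, the perturbations $h_a=\prod_{i\in S}\langle u_i,\cdot\rangle$, for $\emptyset\ne S\subset\{1,\dots,k\}$, change these measures in $j(2^k-1)$ independent directions. So the pairs consisting of a small $h$ and an equipartition form a manifold of that codimension. If $kd<j(2^k-1)$, its projection misses almost every small $h$.

## 4 Martingale Methods

This section proves part 1 of Theorem 1.6. The idea of following the covariance matrix of a randomly evolving measure comes from Eldan's stochastic localization [El]. Here the steps are actual cuts, and the failure probability must be small enough for a union bound over all orthants.

### 4.1 Thin slabs

**Lemma 4.1.** *Let $\nu$ be a log-concave mass, $Z$ an affine function with standard deviation $\sigma>0$, and $q$ a polynomial of degree at most $3$. For every $\delta>0$,*
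$$\int_{|Z|\le\delta}|q|\,d\nu\lesssim\frac\delta\sigma\int|q|\,d\nu .$$

**Proof:** Let $\psi$ be continuous, with $\mathbf 1_{[-\delta,\delta]}\le\psi\le\mathbf 1_{[-2\delta,2\delta]}$. Since $\int|Z|\,d\nu\gtrsim\sigma$, it suffices to prove
$$\int|q|\psi(Z)\,d\nu\int|Z|\,d\nu\le C\delta\int|q|\,d\nu\int1\,d\nu .\tag{6}$$

We use the localization theorem [KLS, Theorem 2.6]. For nonnegative continuous $f_1,\dots,f_4$, the inequality $\int f_1\int f_2\le\int f_3\int f_4$ holds for all compactly supported log-concave masses if it holds for all measures with an exponential density on a segment. Compact support is no restriction here, by monotone convergence.

So let $\nu$ be a log-concave probability measure on a segment. Inequality (6) is immediate if $Z$ is constant on the segment, or if $\mathbb E|Z|\le4\delta$. Otherwise use $Z$ as the coordinate. Let it have density $f$, mean $z_0$ and standard deviation $s$. The one-dimensional facts in Section 1.3 give
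$$|q(z)|\lesssim\Big(1+\frac{|z-z_0|}s\Big)^3\mathbb E|q|,\qquad f(z)\lesssim\frac1se^{-c|z-z_0|/s}.$$
Hence $|q(z)|f(z)\lesssim\mathbb E|q|/(s+|z-z_0|)$. For $|z|\le2\delta$, the denominator is at least $\mathbb E|Z-z|\ge\mathbb E|Z|/2$. Integration gives (6). $\square$

### 4.2 A single cut

Let $n\ge100$ and let $\Sigma$ be $n$-spread. Let $\nu$ be a log-concave mass whose centroid $m$ and covariance $A$ satisfy
$$A\le2I,\qquad\|A-I\|_{HS}^2\le\sqrt n,\qquad\operatorname{dist}(m,\ker\Sigma)\le1 .\tag{7}$$

Let $\gamma$ be a standard Gaussian vector and put $u=\Sigma^{1/2}\gamma$. In this subsection, $\nu[\,\cdot\,]$ denotes integration over $X\sim\nu$, and $\mathbb E$ denotes Gaussian expectation. With $Y=X-m$ and $s=\operatorname{sign}\langle u,X\rangle$, define
$$\eta=\nu[s],\qquad g=\nu[Ys],\qquad G=\nu[(YY^T-A)s].$$
These are odd functions of $\gamma$. The half-space $\{\langle u,x\rangle>0\}$ has measure $(1+\eta)/2$. If this is positive, the centroid $m'$ and covariance $A'$ of the conditioned measure satisfy
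$$m'-m=\frac g{1+\eta},\qquad A'+(m'-m)(m'-m)^T=A+\frac G{1+\eta}.\tag{8}$$

For a symmetric matrix $B$, put $\|B\|_4=(\operatorname{tr}B^4)^{1/4}$. This norm lies between the operator norm and the Hilbert–Schmidt norm.

**Lemma 4.2.** *Under (7), we have $|g|+\|G\|_{HS}\lesssim1$. There are also a number $\alpha\in(0,2)$ and odd functions $\tilde\eta,\tilde r,\tilde G$ of $\gamma$ with the following properties.*

1. *They equal $\eta$, $g-\alpha u$ and $G$, respectively, outside a set of Gaussian measure at most $e^{-n/20}$.*
2. *They are $(C/\sqrt n)$-Lipschitz, with the Hilbert–Schmidt norm used for $\tilde G$.*
3. *$\|\tilde G\|_{HS}\lesssim1$ and $\mathbb E|\tilde r|^2+\mathbb E\|\tilde G\|_4^2\lesssim n^{-1/2}$.*

**Proof:** *Step 1: basic estimates.* Put
$$\xi=\Sigma^{1/2}X,\qquad T=A\Sigma^{1/2},\qquad R=Y\xi^T-T,\qquad\kappa=\nu[|\xi|^2].$$
We have $\|\Sigma\|_{HS}\le n^{-1/2}$. So (7) gives $\operatorname{tr}(\Sigma A)\ge1/2$, $\kappa\in[1/2,3]$ and $\|T\|_{HS}\le2$. Also $\xi=\Sigma^{1/2}(Y+m_0)$ for a vector $m_0$ with $|m_0|\le1$.

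Write $\|\cdot\|_\nu$ for the norm in $L^2(\nu)$. From (V) and $A\le2I$ we obtain, for all vectors $v$ and matrices $B$,
$$\begin{gathered}\|\langle v,Y\rangle\|_\nu\lesssim|v|,\qquad\|\langle v,\xi\rangle\|_\nu\lesssim\frac{|v|}{\sqrt n},\qquad\big\||\xi|^2-\kappa\big\|_\nu\lesssim\frac1{\sqrt n},\\ \|\langle B,YY^T-A\rangle\|_\nu\lesssim\|B\|_{HS},\qquad\|\langle B,R\rangle\|_\nu\lesssim\frac{\|B\|_{HS}}{\sqrt n}.\end{gathered}\tag{9}$$
Below, vector and matrix integrals are estimated by pairing them with $v$ or $B$, and then applying Cauchy–Schwarz and (9). For example, this gives $|g|+\|G\|_{HS}\lesssim1$.

Let $\sigma^2=\langle Au,u\rangle$. As a quadratic form in $\gamma$, it has trace at least $1/2$ and eigenvalues at most $2/n$. Concavity of the logarithm gives $\mathbb Ee^{-\lambda\sigma^2}\le(1+4\lambda/n)^{-n/8}$. Integrating over $\lambda>0$, and separately taking $\lambda=n/4$, we get
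$$\mathbb E\sigma^{-2}\lesssim1,\qquad\mathbb P(\sigma<1/3)\le e^{-n/20}.\tag{10}$$

Let $f$ be the density of $\nu$, taken to vanish on the boundary of its support. Define the section functional
$$S[q]=\frac2{|u|}\int_{u^\perp}qf .$$
Lemma 4.1 and Fatou's lemma give the first statement below. The second is an identity of weak derivatives in $\gamma$. It follows from $\operatorname{sign}'=2\delta_0$ and Fubini's theorem.
$$|S[q]|\lesssim\sigma^{-1}\nu[|q|]\quad(\deg q\le3),\qquad\partial_v\,\nu[qs]=S[q\langle v,\xi\rangle]\quad(\deg q\le2).\tag{11}$$
By (10), these derivatives are square integrable. So the Gaussian Sobolev inequalities used below apply.

In particular, $\nabla\eta=S[\xi]$ and $|S[\xi]|\lesssim1/(\sigma\sqrt n)$. The Gaussian Poincaré inequality then gives $\mathbb E\eta^2\lesssim1/n$.

*Step 2: the mass and first moment of the section.* Put $\rho=S[1]$, $\beta=S[Y]$ and $\alpha=\sqrt{2/(\pi\kappa)}$. We show that
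$$\mathbb E(\rho-\alpha)^2+\mathbb E|\beta|^2\lesssim1/n .\tag{12}$$

Let $\hat Y=(1,Y)\in\mathbb R^{d+1}$. Let $\hat T$ be $T$ with a zero row added on top, and put $\hat R=\hat Y\xi^T-\hat T$. Then $\hat R$ obeys the same bound as $R$ in (9). The function
$$b(\gamma)=\nu\big[\hat Y\,|\langle\gamma,\xi\rangle|\big]$$
has derivatives
$$\nabla b=\nu[\hat Rs]+\eta\hat T,\qquad\partial_i\nabla b=S[\hat R\xi_i]+S[\xi_i]\hat T .$$
We have $\|\nu[\hat Rs]\|_{HS}^2\lesssim1/n$ and $\|S[\hat R\xi_i]\|_{HS}^2\lesssim\|\xi_i\|_\nu^2/(n\sigma^2)$. Since $\sum_i\|\xi_i\|_\nu^2=\kappa$, Step 1 yields
$$\mathbb E\|\nabla b\|_{HS}^2+\mathbb E\|\nabla^2b\|_{HS}^2\lesssim1/n .$$

By the standard identity for the Ornstein–Uhlenbeck operator, the left side equals $\mathbb E|\Delta b-\sum_i\gamma_i\partial_ib|^2$. Here $\Delta b=S[\hat Y|\xi|^2]$ by (11), and $\sum_i\gamma_i\partial_ib=b$ by homogeneity.

It follows that consecutive entries of the following list differ by $O(n^{-1/2})$ in Gaussian $L^2$ norm:
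$$\kappa\,(\rho,\beta),\qquad S[\hat Y|\xi|^2],\qquad b,\qquad\mathbb Eb=\sqrt{2/\pi}\;\nu[\hat Y|\xi|],\qquad\sqrt{2\kappa/\pi}\,(1,0).$$
The first comparison uses (9)–(11). The second was just proved, and the third is the Poincaré inequality. The last uses $\||\xi|-\sqrt\kappa\|_\nu\lesssim n^{-1/2}$. This proves (12).

*Step 3: the centroid.* The odd function $g-\alpha u$ has derivative
$$S[R]+(\rho-\alpha)T+\alpha(A-I)\Sigma^{1/2}.$$
The Poincaré inequality, (7) and (12) give $\mathbb E|g-\alpha u|^2\lesssim n^{-1/2}$.

*Step 4: the covariance.* Let $T_i$ and $R_i$ be the columns of $T$ and $R$. Define symmetric matrices $D_i$ by
$$\partial_iG=S[(YY^T-A)\xi_i]=D_i+T_i\beta^T+\beta T_i^T .$$
By (9) and (11), $|\beta|\lesssim\sigma^{-1}$ and $\sum_i\|D_i\|_{HS}^2\lesssim\sigma^{-2}$. For a unit vector $w$,
$$D_iw=S[\langle Y,w\rangle R_i]-S[\xi_i]\,Aw-\langle T_i,w\rangle\beta .$$
For each of the three terms, the sum over $i$ of the squared lengths is $O(1/(n\sigma^2))$. Thus $\sum_iD_i^2$ has trace $O(\sigma^{-2})$ and operator norm $O(\sigma^{-2}/n)$.

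Let $\gamma'$ be an independent standard Gaussian vector. Wick's formula and the inequality $\operatorname{tr}(D_iD_l)^2\le\operatorname{tr}D_i^2D_l^2$ give
$$\mathbb E_{\gamma'}\Big\|\sum_i\gamma_i'D_i\Big\|_4^4\le3\operatorname{tr}\Big(\sum_iD_i^2\Big)^2\lesssim\frac1{n\sigma^4}.$$

The Maurey–Pisier inequality [Pi, Theorem 2.2] states that, for any norm and any mean-zero function $F$ of $\gamma$,
$$\mathbb E\|F\|^2\le\frac{\pi^2}4\,\mathbb E\Big\|\sum_i\gamma_i'\partial_iF\Big\|^2 .$$
Applying it to $G$, we obtain
$$\mathbb E\|G\|_4^2\lesssim n^{-1/2}\,\mathbb E\sigma^{-2}+\mathbb E|\beta|^2\lesssim n^{-1/2}.$$

*Step 5: truncation.* Put $\chi=\min(1,3\sigma)$, and define
$$\tilde\eta=\chi\eta,\qquad\tilde r=\chi g-\alpha u,\qquad\tilde G=\chi G .$$
Property 1 follows from (10). The function $\chi$ is even and $(C/\sqrt n)$-Lipschitz, and $\chi/\sigma\le3$. So (9) and (11) give property 2. Property 3 follows from Steps 3 and 4, since $0\le\chi\le1$ and $\mathbb E|(1-\chi)g|^2\lesssim e^{-n/20}$. $\square$

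### 4.3 Sums of odd increments

Let $\gamma_1,\dots,\gamma_k$ be independent standard Gaussian vectors, and let $t\ge k$. In this subsection the $i$-th function may depend on $\gamma_1,\dots,\gamma_{i-1}$. All hypotheses are conditional on those vectors.

Suppose that $f_i$ is real-valued and $\Lambda$-Lipschitz, with Gaussian mean zero. Gaussian concentration gives $\mathbb E\exp(f_i^2/8\Lambda^2)\le2$. Iterating and applying Markov's inequality, we find that
$$\sum_if_i(\gamma_i)^2\le16\Lambda^2t,\qquad\text{and hence}\qquad\sum_i|f_i(\gamma_i)|\le4\Lambda\sqrt{kt},\tag{13}$$
except with probability $2^ke^{-2t}\le e^{-t}$.

**Lemma 4.3.** *Let the functions $F_i$ take values in a Euclidean space, or in the symmetric matrices with the norm $\|\cdot\|_4$. Suppose each $F_i$ is odd and $\Lambda$-Lipschitz, with $\mathbb E\|F_i\|^2\le V$. Then, except with probability $2e^{-t}$,*
$$\max_{l\le k}\Big\|\sum_{i\le l}F_i(\gamma_i)\Big\|\lesssim\Lambda\sqrt{kt}+\sqrt{kV}.$$

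**Proof:** Let $J_x$ be the derivative of the norm at $x$, with $J_0=0$. It is a linear functional of norm at most one. In both cases,
$$\|x+y\|^2\le\|x\|^2+2\|x\|J_x(y)+3\|y\|^2 .$$
For $\|\cdot\|_4$, this follows from Taylor's formula. Indeed, the second derivative of $\operatorname{tr}x^4$ in the direction $y$ is at most $12\|x\|_4^2\|y\|_4^2$, so that of its square root is at most $6\|y\|_4^2$.

Let $M_l$ be the partial sums, and let $M$ be the largest of their norms. Summing the inequality gives
$$M^2\le2M\sum_i|J_{M_{i-1}}(F_i)|+3\sum_i\|F_i\|^2 .$$
Apply (13) to $J_{M_{i-1}}(F_i)$ and to $\|F_i\|-\mathbb E\|F_i\|$. The two sums are then at most $4\Lambda\sqrt{kt}$ and $2kV+32\Lambda^2t$, respectively. The result follows. $\square$

### 4.4 Almost equal orthants

**Proposition 4.4.** *Let $\mu$ be isotropic and log-concave. Let $u_i=\Sigma_i^{1/2}\gamma_i$ for $i=1,\dots,k$, where $\Sigma_i$ is $n$-spread, is determined by $\gamma_1,\dots,\gamma_{i-1}$, and annihilates $u_1,\dots,u_{i-1}$. Suppose that $t\ge k$ and $\theta:=\sqrt{kt/n}\le c$. Fix a sign pattern, and let $O$ be the corresponding orthant of $u_1^\perp,\dots,u_k^\perp$. Then*
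$$\mathbb P\big(|2^k\mu(O)-1|>C\theta\big)\le8e^{-t}.$$

**Proof:** Changing the signs of the $\gamma_i$ preserves the hypotheses, so we may assume that all signs are positive. Let $O_i$ be the intersection of the first $i$ half-spaces. Let $m_i$ and $A_i$ be the centroid and covariance of $\mu$ conditioned on $O_i$.

Call stage $i$ *good* if $\mu(O_i)>0$ and
$$A_i\le2I,\qquad\|A_i-I\|_{HS}^2\le\sqrt n,\qquad\operatorname{dist}\big(m_i,\operatorname{span}(u_1,\dots,u_i)\big)\le1 .$$
Stage $0$ is good. If all stages before $i$ are good, Lemma 4.2 applies to the $i$-th cut, and we attach the index $i$ to its quantities. Otherwise we set $\tilde\eta_i,\tilde r_i,\tilde G_i$ equal to zero.

Apply (13) to $\tilde\eta_i$. Apply Lemma 4.3 to $\tilde r_i$, and to $\tilde G_i$ in both matrix norms. Since $k/\sqrt n\le\theta$, except with probability $7e^{-t}$ the following hold for every $l\le k$:
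$$\sum_{i\le l}|\tilde\eta_i|\lesssim\theta,\qquad\Big|\sum_{i\le l}\tilde r_i\Big|+\Big\|\sum_{i\le l}\tilde G_i\Big\|_4\lesssim\sqrt\theta,\qquad\Big\|\sum_{i\le l}\tilde G_i\Big\|_{HS}\lesssim\sqrt k .\tag{14}$$
We also exclude the exceptional sets in Lemma 4.2. Their total probability is at most $ke^{-n/20}\le e^{-t}$.

On the remaining event we prove by induction that every stage is good. Suppose that the stages before $l$ are good. Then $\sum_{i\le l}|\eta_i|\lesssim\theta$, so $\mu(O_l)>0$. Since $g_i$ and $G_i$ are bounded, deleting the denominators in (8) changes the sums of the increments by only $O(\theta)$. Hence
$$\Big|m_l-\sum_{i\le l}\alpha_iu_i\Big|\lesssim\sqrt\theta ,$$
which gives the condition on the centroid.

Put $B=\sum_{i\le l}(m_i-m_{i-1})(m_i-m_{i-1})^T$. By (8) and (14),
$$\|A_l+B-I\|_4\lesssim\sqrt\theta,\qquad\|A_l+B-I\|_{HS}\lesssim\sqrt k .$$
Both $A_l$ and $B$ are positive semidefinite, so both are at most $2I$. Also $\operatorname{tr}B\lesssim k$, which gives $\|B\|_{HS}^2\lesssim k$. Therefore $\|A_l-I\|_{HS}^2\lesssim k\le\theta\sqrt n$. As $\theta$ is small, stage $l$ is good.

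All stages are thus good, and
$$2^k\mu(O)=\prod_{i=1}^k(1+\eta_i)=1+O(\theta).\qquad\square$$

**Proof of Theorem 1.6, part 1:** Let $\mu_a$ have centroid $z_a$ and covariance $C_a$. Suppose the normals $v_1,\dots,v_{i-1}$ have been chosen. Let $W_i$ be the orthogonal complement of all the vectors
$$z_a-z_1\quad\text{and}\quad C_av_l\qquad(1\le a\le j,\ l<i).$$
Then $\dim W_i\ge d-jk\ge d/2$. Choose $v_i\in W_i$ by Lemma 2.2, selecting the maximizer there measurably, and take the corresponding hyperplane (1).

In the isotropic coordinates of each $\mu_a$, the normals are mutually orthogonal. After scaling, their conditional covariances are $n$-spread with $n=d/(2j)$. So their joint law is of the form considered in Proposition 4.4.

Take $t=k+\log j+3$. The assumption on $d$ makes $\theta=\sqrt{2jkt/d}$ at most a small constant times $\varepsilon$. The probability that $|2^k\mu_a(O)-1|>\varepsilon$ for some mass and some orthant is then at most $8j2^ke^{-t}<1$. Hence an $\varepsilon$-equipartition exists. $\square$

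## References

- [Av] D. Avis, Non-partitionable point sets, *Inform. Process. Lett.* 19 (1984), 125–129.
- [Ba] K. Ball, Logarithmically concave functions and sections of convex sets in $\mathbb R^n$, *Studia Math.* 88 (1988), 69–84.
- [BKL] P. Bizeul, B. Klartag, J. Lehec, Presenting a proof of the Kannan–Lovász–Simonovits conjecture, arXiv:2610.05474.
- [BFHZ] P. Blagojević, F. Frick, A. Haase, G. Ziegler, Topology of the Grünbaum–Hadwiger–Ramos hyperplane mass partition problem, *Trans. Amer. Math. Soc.* 370 (2018), 6795–6824.
- [BGVV] S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, *Geometry of Isotropic Convex Bodies*, AMS, 2014.
- [El] R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, *Geom. Funct. Anal.* 23 (2013), 532–569.
- [EK] R. Eldan, B. Klartag, Pointwise estimates for marginals of convex bodies, *J. Funct. Anal.* 254 (2008), 2275–2293.
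- [ENP] R. Eldan, F. Nazarov, Y. Peres, How many matrices can be spectrally balanced simultaneously?, arXiv:1606.01680.
- [Fr] F. Frick, Counterexamples to the Ramos conjecture for two hyperplanes, arXiv:2609.26723.
- [Gr] B. Grünbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, *Pacific J. Math.* 10 (1960), 1257–1261.
- [Ha] H. Hadwiger, Simultane Vierteilung zweier Körper, *Arch. Math.* 17 (1966), 274–278.
- [KLS] R. Kannan, L. Lovász, M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, *Discrete Comput. Geom.* 13 (1995), 541–559.
- [KL] B. Klartag, J. Lehec, Affirmative resolution of Bourgain's slicing problem using Guan's bound, *Geom. Funct. Anal.* 35 (2025).
- [Le] B. Letwin, The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164.
- [MVZ] P. Mani-Levitska, S. Vrećica, R. Živaljević, Topology and combinatorics of partitions of masses by hyperplanes, *Adv. Math.* 207 (2006), 266–296.
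- [Pa] G. Paouris, Concentration of mass on convex bodies, *Geom. Funct. Anal.* 16 (2006), 1021–1049.
- [Pi] G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206, Springer, 1986, 167–241.
- [PV] Y. Plan, R. Vershynin, Dimension reduction by random hyperplane tessellations, *Discrete Comput. Geom.* 51 (2014), 438–461.
- [Ra] E. Ramos, Equipartition of mass distributions by hyperplanes, *Discrete Comput. Geom.* 15 (1996), 147–167.
- [So] P. Soberón, Four hyperplanes do not always equipartition a mass in $\mathbb R^4$, arXiv:2608.23312.
- [Ve] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
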